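\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}_d}
\newcommand{\E}{\mathscr{E}_d}
\newcommand{\Linf}{\mathfrak{L}^\infty_d}
\newcommand{\hardy}{\mathbb{H}^2_d}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cu}{\mathscr{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\vN}{\mathrm{vN}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
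\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A similarity theorem for row isometries\\ and non-commutative measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the orbits of the automorphism group of the free disk algebra, in $2\leq d<\infty$ variables, on the similarity classes of row contractions on separable Hilbert space. The answer follows the dividing line of the non-commutative (NC) F\&M Riesz theorem. The von Neumann part of a row contraction has only one invariant, the spatial isomorphism class of the von Neumann algebra it generates. The complementary part is rigid, and can be moved only by M\"obius transformations. In particular, Read's example is the only irreducible row isometry of von Neumann type, up to similarity and an analytic change of variables, and any two pure NC probability measures of von Neumann type differ by an automorphism. We also classify the norm-closed algebras generated by row isometries up to similarity, and show that a positive NC measure has no von Neumann part exactly when it is quasi-invariant under the automorphisms that fix all characters.
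\end{abstract}

\section{Introduction}

A positive measure $\mu$ on the unit circle gives a representation of the disk algebra, by multiplication on the closure of the polynomials in $L^2(\mu)$. If $\mu$ is singular, the F\&M Riesz theorem implies that the image of this representation is weak-$*$ dense in $L^\infty(\mu)$. The weak closure therefore cannot tell one continuous singular measure from another. The representation itself retains much more, even if we allow analytic changes of variable. Every automorphism of the disk algebra comes from a M\"obius map, so the measure class of $\mu$ is an invariant up to the action of a three-dimensional group.

In $d\geq2$ non-commuting (NC) variables, the disk algebra is replaced by Popescu's \emph{free disk algebra} $\A$, the unital norm-closed algebra generated by the left shifts $L_1,\ldots,L_d$ on the full Fock space \cite{Pop-NCdisk}. A \emph{positive NC measure} is a positive functional $\mu$ on the norm closure of $\A+\A^*$. Its Gelfand--Naimark--Segal (GNS) construction produces a \emph{row isometry} $\Pi_\mu$, that is, a $d$-tuple of isometries with pairwise orthogonal ranges. Building on \cite{DKP,DLP,MK-wand}, Kennedy \cite{MK-rowiso} decomposed every row isometry into an absolutely continuous part, a part of dilation type and a part of \emph{von Neumann type}. The last of these is defined by the condition that the weakly closed algebra it generates is self-adjoint. The corresponding decomposition of NC measures is due to Jury, Martin and Timko \cite{JM-ncld,JMT}. Their NC F\&M Riesz theorem \cite[Theorem 5.5]{JMT} says that an analytic NC measure has no von Neumann part, although it may have a dilation part; see also \cite{CMT}.

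The von Neumann part is thus the true counterpart of a singular measure, and it is the least understood part of the decomposition. Even its existence was an open question \cite{DKP} until Read \cite{Read} constructed a row isometry whose weakly closed algebra consists of all bounded operators; see \cite{Dav-BH} for a simplified construction, valid for every $d$. We ask how many essentially different objects of this type there are. More generally, what are the invariants of an NC measure under analytic changes of variables?

By a change of variables we mean an automorphism of the algebra $\A$. Each one is the product of a M\"obius automorphism and a \emph{quasi-inner} automorphism, which by definition fixes every character. Davidson and Pitts \cite{DP-alg} introduced this decomposition for the weak closure $\Linf$ of $\A$. Salomon, Shalit and Shamovich \cite[Corollary 6.8]{SSS} showed that quasi-inner automorphisms of $\Linf$ fix all irreducible matrix points of the open row ball up to similarity, and Shamovich \cite[Theorem 5.2]{Sha} recently proved that they are inner. This suggests that, as on the circle, only M\"obius maps should be able to move the class of an NC measure.

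In this paper we show that this is correct away from the von Neumann part, and that on the von Neumann part it fails as completely as it can. Our central result is Theorem \ref{homog}: \emph{two row isometries of von Neumann type that generate the same von Neumann algebra become similar after a quasi-inner automorphism of $\A$.} Theorem \ref{rigid} shows that a row contraction without von Neumann part is fixed, up to similarity, by all such automorphisms. Together these describe every orbit of the automorphism group (Theorem \ref{main}), and classify the norm-closed algebras generated by row isometries up to similarity (Theorem \ref{simthm}). For NC measures there are two consequences. If $\mu,\nu$ are pure NC probability measures of von Neumann type, then $\nu=\mu\circ\theta$ on $\A$ for some automorphism $\theta$ (Corollary \ref{pure}), so that all of them arise from Read's example. Moreover, vanishing of the von Neumann part, which is the conclusion of the NC F\&M Riesz theorem, is equivalent to quasi-invariance (Corollary \ref{qinv}).

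The closest earlier results are the homogeneity theorems for representations of $C^*$-algebras of Kishimoto, Ozawa and Sakai \cite{KOS}, Futamura, Kataoka and Kishimoto \cite{FKK}, and Giordano and Ng \cite{GN}. We use their back-and-forth strategy, but their theorems do not apply here, since a $*$-automorphism that maps $\A$ onto itself is M\"obius. Remark \ref{relate} gives a fuller comparison.

\section{Background and Notation}

We fix $2\leq d<\infty$. Hilbert spaces are separable, and inner products are conjugate linear in the first variable. For tuples of operators, $\sim$ denotes joint similarity and $\simeq$ denotes unitary equivalence. We write $\Ad g(b)=gbg^{-1}$ and $[a,b]=ab-ba$. For a word $\om=i_1\cdots i_n$ we put $|\om|=n$, $T^\om=T_{i_1}\cdots T_{i_n}$ and $T^{\om*}=(T^\om)^*$.

The Fock space $\hardy$ consists of the square-summable power series in $d$ NC variables, and $L_i$ is left multiplication by the $i$th variable. The unital norm-closed algebra, weakly closed algebra and $C^*$-algebra generated by $L=(L_1,\ldots,L_d)$ are $\A$, $\Linf$ and $\E$. An element $a\in\Linf$ is determined by the power series $a1$. We write $a^{[k]}$ for its homogeneous part of degree $k$, and $\|a\|_2=\|a1\|$. The Ces\`aro sums of $\sum a^{[k]}$ converge strongly to $a$ \cite{DP-inv}. Hence, if $a$ has no terms of degree less than $m$, then $L^{\om*}a\in\Linf$ for $|\om|=m$. For $0<r<1$ the Poisson mean $a\mapsto a_r=\sum r^ka^{[k]}$ is a contractive homomorphism of $\Linf$ into $\A$. As $r\to1$, $a_r\to a$ strongly, and in norm if $a\in\A$.

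A \emph{row contraction} is a $d$-tuple $T$ with $\sum T_iT_i^*\leq I$. It defines a completely contractive representation $a\mapsto a(T)$ of $\A$. For a row isometry $\Pi$ on a non-zero space this representation is isometric \cite{Pop-NCdisk}, and it extends to a $*$-representation $\sigma_\Pi$ of $\E$. We also write $b(\Pi)=\sigma_\Pi(b)$ for $b\in\E$. We set $\A(\Pi)=\sigma_\Pi(\A)$, and denote its closure in the weak operator topology by $\fS(\Pi)$. If $p$ is a homogeneous polynomial, then $p(\Pi)$ is $\|p\|_2$ times an isometry.

A positive NC measure $\mu$ satisfies $\mu(a)=\ip{\xi_\mu}{a(\Pi_\mu)\xi_\mu}$ for $a\in\A$, where $\xi_\mu$ is cyclic for $\A(\Pi_\mu)$, and its type is that of $\Pi_\mu$ \cite[Section 2]{JMT}. We call $\mu$ a \emph{probability} measure if $\mu(I)=1$, and \emph{pure} if $\Pi_\mu$ is irreducible.

\subsection{The von Neumann part}

A row isometry is \emph{Cuntz} if $\sum\Pi_i\Pi_i^*=I$. By the Wold decomposition \cite{Pop-dil}, every row isometry on $\cH$ is the direct sum of a multiple of $L$ and a Cuntz row isometry. The latter acts on $\bigcap_n\bigoplus_{|\om|=n}\Pi^\om\cH$. The next lemma is well known.

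\begin{lemma}\label{twine}
Let $\Pi,\Xi$ be row isometries with $X\Pi_i=\Xi_iX$ for all $i$. If $\Pi$ is Cuntz, then $X\Pi_i^*=\Xi_i^*X$. If $X$ is invertible, then $\Pi\simeq\Xi$.
\end{lemma}
\begin{proof}
In the first case $X=\sum_j\Xi_jX\Pi_j^*$, and we multiply on the left by $\Xi_i^*$. In the second case $X$ carries the Cuntz part of $\Pi$ onto that of $\Xi$, and these are unitarily equivalent by the first assertion and the polar decomposition. The multiplicities of $L$ also agree, being the codimensions of the ranges of the two rows.
\end{proof}

An \emph{intertwiner for $\Pi$} is a bounded operator $Z:\hardy\to\cH$ with $ZL_i=\Pi_iZ$ for all $i$. We say that $\Pi$ is of \emph{von Neumann type} if $\fS(\Pi)$ is self-adjoint. The following result of \cite{DLP,MK-wand,MK-rowiso} is contained in \cite[Theorem 2.4]{JMT}.

\begin{thm}[Davidson--Li--Pitts, Kennedy]\label{DLPK}
A row isometry is of von Neumann type if and only if it has no non-zero intertwiner.
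\end{thm}

Thus row isometries of von Neumann type are Cuntz, and their class is closed under direct sums and direct summands. For any $\Pi$, let $\cH_0$ be the smallest reducing subspace containing the ranges of all intertwiners. Then $\cH_0^\perp$ is the largest reducing subspace on which $\Pi$ is of von Neumann type. We write $\Pi_\rig$ and $\Pi_\vN$ for the restrictions to $\cH_0$ and $\cH_0^\perp$, and call them the \emph{rigid part} and the \emph{von Neumann part}. The rigid part is the sum of the absolutely continuous and dilation parts \cite[Lemma 3.10]{JMT}.

This decomposition extends to row contractions. A row contraction $T$ on $\cH$ has a minimal row isometric dilation $\Pi$ on a space $\cK\supseteq\cH$. Here $\cK\ominus\cH$ is invariant, the restriction of $\Pi$ to it is a multiple of $L$, and $T$ is the compression of $\Pi$ to $\cH$ \cite{Pop-dil}. Since $\cK\ominus\cH$ is spanned by ranges of intertwiners, the space of $\Pi_\vN$ lies in $\cH$. Therefore
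$$T=T_\rig\oplus T_\vN,$$
where $T_\vN=\Pi_\vN$ and $T_\rig$ has minimal dilation $\Pi_\rig$. The decomposition respects direct sums, and so $T_\vN$ is the largest direct summand of $T$ that is a row isometry of von Neumann type. Either summand may be absent.

\subsection{Automorphisms}

An \emph{automorphism} of $\A$ is a bijective algebra homomorphism $\theta:\A\to\A$. If $p$ is the lowest non-zero homogeneous part of $a$, then $\|a^n\|\geq\|p\|_2^n$. Hence $\A$ is semisimple, and every automorphism is bounded by Johnson's theorem \cite{Joh}. For a row contraction $T$ we put
$$\theta[T]=\big(\theta(L_1)(T),\ldots,\theta(L_d)(T)\big).$$

The characters of $\A$ are the evaluations at points of the closed unit ball of $\C^d$ \cite{Pop-NCdisk}. So $\la\mapsto\theta[\la]$ is a homeomorphism of the closed ball, and it restricts to a biholomorphism of the open ball. We call $\theta$ \emph{quasi-inner} if this map is the identity. We call an automorphism \emph{M\"obius} if it is implemented by a unitary on $\hardy$. Every biholomorphism of the ball is induced by exactly one M\"obius automorphism; see \cite{Voi}, \cite[Section 4]{DP-alg} and \cite{Pop-aut}. Consequently every automorphism factors as
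\begin{equation}\label{factor}
\theta=\varphi\circ\theta',\qquad \theta[T]=\theta'[\varphi[T]],
\end{equation}
with $\varphi$ M\"obius and $\theta'$ quasi-inner.

If $\varphi$ is M\"obius, then $\varphi[L]$ is a row isometry. Hence $\varphi$ and $\varphi^{-1}$ preserve row contractions and row isometries. Also, $T$ and $\varphi[T]$ generate the same unital closed algebra, and so they have the same reducing subspaces. It follows that
\begin{equation}\label{mobparts}
\varphi[T]_\rig=\varphi[T_\rig],\qquad \varphi[T]_\vN=\varphi[T_\vN],\qquad \fS(\varphi[T_\vN])=\fS(T_\vN).
\end{equation}

\section{Almost unitary analytic functions}

Our automorphisms will be limits of conjugations by invertible elements of $\A$ that are almost unitary and almost central. In this section we obtain such elements from the NC F\&M Riesz theorem. We need that theorem in a bidual form, which is essentially contained in \cite{DKP,DLP,CMT}. We include the short proof.

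Identify the second dual of $\A$ with $\A^{\perp\perp}\subseteq\E^{**}$, and write $\hat\sigma$ for the normal extension to $\E^{**}$ of a $*$-representation $\sigma$. If $\Pi$ is of von Neumann type, let $z_\Pi\in\E^{**}$ be the central projection with $\ker\hat\sigma_\Pi=(I-z_\Pi)\E^{**}$. Then $\hat\sigma_\Pi$ is a $*$-isomorphism of $z_\Pi\E^{**}$ onto $\fS(\Pi)$.

\begin{thm}\label{FMR}
Let $\Pi$ be of von Neumann type. Then $z_\Pi\E^{**}\subseteq\A^{\perp\perp}$. Moreover, $\hat\sigma_\Xi(z_\Pi)=0$ for every row isometry $\Xi$ with no von Neumann part.
\end{thm}
\begin{proof}
Let $\Xi$ be any row isometry and put $P=\hat\sigma_\Xi(z_\Pi)$. On $\Ran P$, the representation $\sigma_\Xi$ is the composition of $\sigma_\Pi$ with a normal representation of $\fS(\Pi)$. It is therefore a direct summand of a multiple of $\sigma_\Pi$, and $\Xi|_{\Ran P}$ is of von Neumann type. This proves the second assertion. It also shows that $PZ=0$ for every intertwiner $Z$ for $\Xi$.

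Now let $\ell\in\E^*$ annihilate $\A$. Choose a row isometry $\Xi$ and vectors $x,y$ with $\ell(b)=\ip{y}{b(\Xi)x}$, and let $P$ be as above. The closure $\cK$ of $\A(\Xi)x$ contains $x$ and is orthogonal to $y$. Let $\cK=\cK_L\oplus\cK_C$ be the Wold decomposition of $\Xi|_\cK$. The space $\cK_L$ is spanned by ranges of intertwiners, so $P\cK_L=\{0\}$. Since $\cK_C=\bigoplus_i\Xi_i\cK_C$, the space $\cK_C$ reduces $\Xi$, and hence it is invariant under $\hat\sigma_\Xi(\E^{**})$. Thus $Px\in\cK_C$, and for $b\in\E^{**}$,
$$\ell(z_\Pi b)=\ip{y}{\hat\sigma_\Xi(b)Px}=0.\qedhere$$
\end{proof}

We will use several times that a convex set of operators has the same closure in the weak and the strong-$*$ operator topologies.

\begin{cor}\label{density}
Let $\Pi$ be of von Neumann type, and let $T$ be a row contraction with no von Neumann part. For each contraction $x\in\fS(\Pi)$ there is a sequence $(a_n)$ in the unit ball of $\A$ with $a_n(\Pi)\to x$ and $a_n(T)\to0$ in the strong-$*$ topology. In particular, if $X\Pi_i=T_iX$ for all $i$, or $XT_i=\Pi_iX$ for all $i$, then $X=0$.
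\end{cor}
\begin{proof}
Let $b\in z_\Pi\E^{**}$ correspond to $x$. By Theorem \ref{FMR} and Goldstine's theorem, $b$ is the weak-$*$ limit of a net $(a_\iota)$ in the unit ball of $\A$. Applying the second assertion of Theorem \ref{FMR} to the minimal dilation of $T$, we see that $a_\iota(\Pi)\oplus a_\iota(T)\to x\oplus0$ weakly. Convexity and separability give the required sequence. For the last statement take $x=I$.
\end{proof}

For a row isometry $\Pi$ and an operator $x$ on the same space, set
$$\Delta_\Pi(x)=\max_{1\leq i\leq d}\max\big\{\|[x,\Pi_i]\|,\ \|[x^*,\Pi_i]\|\big\}.$$
This is a $*$-invariant seminorm, and $\Delta_\Pi(xy)\leq\Delta_\Pi(x)\|y\|+\|x\|\Delta_\Pi(y)$.

\begin{defn}
A unitary $u\in\E$ is \emph{$\eps$-admissible} if $\Delta_L(u)\leq\eps$ and $\|u-f\|\leq\eps$ for some $f$ that is invertible in $\A$.
\end{defn}

If $\eps\leq1$, then the product of two $\eps$-admissible unitaries is $3\eps$-admissible. The proof of the next result uses the convexity argument familiar from quasicentral approximate units \cite{Arv}.

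\begin{prop}\label{lift}
Let $\Pi$ be of von Neumann type and $\ga>0$. Suppose that $k\in\fS(\Pi)$ satisfies $k^*=-k$, $\|k\|\leq2$ and $\Delta_\Pi(k)\leq\ga$. Then $e^k$ is a strong limit of operators $u(\Pi)$, where each $u$ is $4\ga$-admissible.
\end{prop}
\begin{proof}
Regard $\A$ as a real Banach space with the equivalent norm
$$\|a\|'=\max\big\{\|a\|/2,\ \|a+a^*\|/\ga,\ \Delta_L(a)/\ga\big\}.$$
The real-linear map
$$a\mapsto\big(a/2,\ (a+a^*)/\ga,\ ([a,L_i]/\ga)_i,\ ([a^*,L_i]/\ga)_i\big)$$
embeds this space isometrically in the $\ell^\infty$-sum of $2d+2$ copies of $\E$. Its second adjoint is an isometry and, by weak-$*$ continuity, is given by the same formula. So the bidual norm on $\A^{\perp\perp}$ is also given by the formula for $\|\cdot\|'$.

Let $b\in z_\Pi\E^{**}$ correspond to $k$. Then $b\in\A^{\perp\perp}$ by Theorem \ref{FMR}. Since $\hat\sigma_\Pi$ is isometric on the ideal $z_\Pi\E^{**}$, we have $\|b\|'\leq1$. By Goldstine's theorem and convexity, there is a net $(a_\iota)$ in $\A$ with $\|a_\iota\|'\leq1$ and $a_\iota(\Pi)\to k$ in the strong-$*$ topology.

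Put $h_\iota=(a_\iota-a_\iota^*)/2$ and $u_\iota=e^{h_\iota}$. Then $u_\iota$ is unitary, and $u_\iota(\Pi)\to e^k$ strongly. The element $e^{a_\iota}$ is invertible in $\A$, and
$$\|e^{a_\iota}-u_\iota\|\leq e^2\|a_\iota-h_\iota\|\leq e^2\ga/2\leq4\ga.$$
Finally, the identity $[e^h,x]=\int_0^1e^{th}[h,x]e^{(1-t)h}\,dt$ gives $\Delta_L(u_\iota)\leq\Delta_L(h_\iota)\leq\ga$.
\end{proof}

\section{Homogeneity of the von Neumann part}

Let $M$ be a von Neumann algebra, and let $\Cu(M)$ be the set of Cuntz row isometries with entries in $M$. We give $\Cu(M)$ the strong operator topology. If $(e_m)_{m\geq1}$ is an orthonormal basis, this topology is induced by the metric
$$\operatorname{dist}(\Pi,\Xi)=\sum_m2^{-m}\max_i\|(\Pi_i-\Xi_i)e_m\|.$$
We begin with an elementary substitute for the uniqueness theorems for homomorphisms of Cuntz algebras; compare \cite{Ror}.

\begin{lemma}\label{tower}
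Let $\Pi,\Xi\in\Cu(M)$ and $\ga>0$. There are isometries $v_1,v_2,\ldots\in M$, with pairwise orthogonal ranges, such that
$$\|\Pi_iv_j-v_j\Xi_i\|\leq\ga\quad\text{and}\quad\|\Pi_i^*v_j-v_j\Xi_i^*\|\leq\ga\qquad\text{for all }i,j.$$
\end{lemma}
\begin{proof}
Fix an integer $N\geq2/\ga^2$ and put $r_j=\Pi_1^N\Pi_2\Pi_1^j\Pi_2$. If $1\leq|\om|\leq N$, then the letter in position $N+1$ of the word $\om1^N2$ is $1$, and so $r_j^*\Pi^\om r_l=0$. Also $r_j^*r_l=\delta_{j,l}I$. Hence the isometries $\Pi^\om r_j$, for $|\om|\leq N$ and $j\geq1$, have pairwise orthogonal ranges. Since $\Xi$ is Cuntz, the operators
$$c_{j,k}=\sum_{|\om|=k}\Pi^\om r_j\Xi^{\om*},\qquad j\geq1,\ 0\leq k\leq N,$$
are also isometries with pairwise orthogonal ranges. Set
$$v_j=N^{-1/2}\sum_{k=0}^{N-1}c_{j,k},\qquad v_j'=\sum_i\Pi_iv_j\Xi_i^*=N^{-1/2}\sum_{k=1}^{N}c_{j,k}.$$
Then $\|v_j'-v_j\|=\sqrt{2/N}\leq\ga$, while $v_j'\Xi_i=\Pi_iv_j$ and $\Pi_i^*v_j'=v_j\Xi_i^*$.
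\end{proof}

\begin{lemma}\label{orbit}
If $\Pi\in\Cu(M)$, then the tuples $W\Pi W^*$, with $W\in M$ unitary, are dense in $\Cu(M)$.
\end{lemma}
\begin{proof}
Given $\Xi\in\Cu(M)$ and $\ga>0$, Lemma \ref{tower} provides an isometry $v\in M$ with $\|v^*\Pi_iv-\Xi_i\|\leq\ga$. Put $p_k=v^k(I-vv^*)v^{*k}$ for $k\geq0$. The operators
$$w_n=v\Big(I-\sum_{k\geq n}p_k\Big)+v^{*n}p_n+\sum_{k>n}p_k$$
are unitaries in $M$ that converge strongly to $v$. Thus $w_n^*\Pi_iw_n\to v^*\Pi_iv$ weakly. As $\ga$ is arbitrary, $\Xi$ is a weak limit of unitary conjugates of $\Pi$. Weak convergence of isometries to an isometry is strong convergence.
\end{proof}

Next we show that if an almost central contraction nearly carries one unit vector to another, then an admissible unitary nearly carries it back. As in \cite[Section 3]{KOS}, we pass through a third vector that is almost orthogonal to both.

\begin{lemma}\label{rotate}
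Let $\Pi$ be of von Neumann type, let $\xi,\eta$ be unit vectors, and let $0<\ga\leq1/52$. Suppose that a contraction $y\in\fS(\Pi)$ satisfies $\Delta_\Pi(y)\leq\ga$ and $\|y\xi-\eta\|\leq\ga^2/2$. Then there is a $156\ga$-admissible unitary $u$ with $\|u(\Pi)\eta-\xi\|\leq13\ga$.
\end{lemma}
\begin{proof}
We first note that, for a skew-adjoint operator $k$ and vectors $x,x'$,
\begin{equation}\label{quarter}
\|kx-x'\|\leq\beta,\quad\|kx'+x\|\leq\beta\quad\Longrightarrow\quad\|e^{\pi k/2}x-x'\|\leq2\beta.
\end{equation}
Indeed, on $[0,\pi/2]$ the derivative of $t\mapsto e^{-tk}(x\cos t+x'\sin t)$ has norm at most $\beta(\cos t+\sin t)$.

Since $\operatorname{Re}\ip{\eta}{y\xi}\geq1-\ga^2/2$, we have $\|y^*\eta-\xi\|\leq\ga$. Apply Lemma \ref{tower} with $\Xi=\Pi$ and $M=\fS(\Pi)$. For large $j$, the isometry $v=v_j$ and its range projection $p=vv^*$ satisfy
$$\Delta_\Pi(v)\leq\ga,\qquad\|p\xi\|\leq\ga,\qquad\|p\eta\|\leq\ga.$$
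Put $\xi'=v\xi$, $c_1=vy^*(I-p)$ and $c_2=v(I-p)$. Then
$$\|c_1\eta-\xi'\|\leq2\ga,\qquad\|c_1^*\eta\|\leq\ga,\qquad c_1\xi'=0,\qquad\|c_1^*\xi'-\eta\|\leq2\ga,$$
and the same estimates hold with $(c_2,\xi)$ in place of $(c_1,\eta)$. Let $k_j=\frac\pi2(c_j-c_j^*)$. By \eqref{quarter} with $\beta=3\ga$, both $e^{k_1}\eta$ and $e^{k_2}\xi$ are within $6\ga$ of $\xi'$. Hence
$$\|e^{-k_2}e^{k_1}\eta-\xi\|\leq12\ga.$$

Since $c_j=pc_j(I-p)$ is a contraction, $\|k_j\|\leq\pi/2$. Since $\Delta_\Pi(c_j)\leq4\ga$, we have $\Delta_\Pi(k_j)\leq13\ga$. By Proposition \ref{lift}, $e^{k_1}$ and $e^{-k_2}$ can be approximated strongly by $u_1(\Pi)$ and $u_2(\Pi)$, where $u_1,u_2$ are $52\ga$-admissible. For sufficiently good approximations, $u=u_2u_1$ has the required properties.
\end{proof}

The following proposition is the inductive step. Its point is that $\cU$ is fixed in advance, while the target $\cV$ may be as small as we please.

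\begin{prop}\label{step}
Let $\Pi$ be of von Neumann type, $M=\fS(\Pi)$, and $\eps>0$. Let $\mathcal F$ be a finite set of unit vectors. There is an open neighbourhood $\cU$ of $\Pi$ in $\Cu(M)$ with the following property. For every non-empty open set $\cV\subseteq\cU$ there are an $\eps$-admissible unitary $u$ and a unitary $V\in M$ such that
$$V\,u(\Pi)\,\Pi\,u(\Pi)^*V^*\in\cV\qquad\text{and}\qquad\|Vx-x\|\leq\eps\quad(x\in\mathcal F).$$
\end{prop}
\begin{proof}
After passing to a finite ampliation of $M$ and decreasing $\eps$, we may suppose that $\mathcal F=\{\xi\}$ and $\eps\leq1$. Put $\ga=\eps/156$, fix an integer $N\geq2/\ga$, and let
$$\cU=\Big\{\Xi\in\Cu(M)\ \Big|\ \Big\|\sum_{|\om|=k}\Xi^\om\Pi^{\om*}\xi-\xi\Big\|<\ga^2/2\ \text{ for }0\leq k<N\Big\}.$$
This set is open, and it contains $\Pi$ because $\Pi$ is Cuntz.

Given $\cV$, Lemma \ref{orbit} provides a unitary $W\in M$ with $\Xi:=W\Pi W^*\in\cV$. Let $\Phi(x)=\sum_i\Pi_ix\Pi_i^*$, a $*$-endomorphism of $M$, and set
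$$y=\frac1N\sum_{k=0}^{N-1}\Phi^k(W^*),\qquad\eta=W^*\xi.$$
Then $y$ is a contraction and $\|\Phi(y)-y\|\leq2/N$. As $\Pi_ix=\Phi(x)\Pi_i$ for every $x\in M$, it follows that $\Delta_\Pi(y)\leq\ga$. Furthermore,
$$\Phi^k(W^*)=W^*\sum_{|\om|=k}\Xi^\om\Pi^{\om*},$$
and $\Xi\in\cU$, so that $\|y\xi-\eta\|\leq\ga^2/2$. Let $u$ be the $\eps$-admissible unitary from Lemma \ref{rotate}, and put $V=Wu(\Pi)^*$. Then $Vu(\Pi)\Pi u(\Pi)^*V^*=\Xi$, and
$$\|V\xi-\xi\|=\|V^*\xi-\xi\|=\|u(\Pi)\eta-\xi\|\leq\eps.\qedhere$$
\end{proof}

\begin{thm}[Homogeneity]\label{homog}
Let $\Pi$ and $\Xi$ be row isometries of von Neumann type with $\fS(\Pi)=\fS(\Xi)=M$, and let $\eps>0$. There are a quasi-inner automorphism $\theta$ of $\A$ and an invertible $X\in M$ such that
$$\theta(a)(\Pi)=X\,a(\Xi)\,X^{-1},\qquad a\in\A,$$
and such that $\theta$, $\theta^{-1}$, $X$ and $X^{-1}$ all have norm at most $1+\eps$.
\end{thm}
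\begin{proof}
Choose $0<\delta\leq1/4$ so that $\kappa:=(1-2\delta)^{-1}$ satisfies $\kappa^4\leq1+\eps$, and put $\delta_n=2^{-n}\delta$.

\emph{Step 1: chains.} Consider a finite or infinite sequence of pairs of unitaries $u_n\in\E$ and $V_n\in M$, $n\geq1$. Write $U_n=u_1\cdots u_n$ and $W_n=V_n\cdots V_1$, with $U_0=I$ and $W_0=I$. We call the sequence a \emph{chain} if, for each $n$,
\begin{enumerate}
\item[(a)] $u_n$ is $\delta_n$-admissible;
\item[(b)] $\|[u_n,U_{n-1}^*L_iU_{n-1}]\|\leq\delta_n$ for all $i$;
\item[(c)] $\|V_nx-x\|\leq\delta_n$ for $x=e_m$ and $x=W_{n-1}e_m$, $1\leq m\leq n$.
\end{enumerate}
The \emph{positions} of $\Pi$ along the chain are the tuples
$$\Pi^{(n)}=W_nU_n(\Pi)\,\Pi\,U_n(\Pi)^*W_n^*.$$
Each is conjugate to $\Pi$ by a unitary of $M$, so it is of von Neumann type and generates $M$. They satisfy
$$\Pi^{(n+1)}=V_{n+1}\,u_{n+1}(\Pi^{(n)})\,\Pi^{(n)}\,u_{n+1}(\Pi^{(n)})^*\,V_{n+1}^*.$$
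Suppose that a chain of length $n$ is given. The elements $U_n^*L_iU_n$ are norm limits of $*$-polynomials in $L$. So (a) and (b) hold at stage $n+1$ for every $\eps'$-admissible unitary, if $\eps'$ is small enough. By Proposition \ref{step}, every sufficiently small open neighbourhood $\cU$ of $\Pi^{(n)}$ is therefore \emph{good}, in the sense that the chain can be extended by one step so as to place $\Pi^{(n+1)}$ in any prescribed non-empty open subset of $\cU$.

\emph{Step 2: the limit of an infinite chain.} By (a) and (b), the sequences $U_nL_iU_n^*$ and $U_n^*L_iU_n$ are Cauchy in norm. Hence $\Ad U_n$ and $\Ad U_n^*$ converge pointwise on $\E$ to mutually inverse $*$-automorphisms $\alpha$ and $\alpha^{-1}$. By (c), the sequences $W_ne_m$ and $W_n^*e_m$ are Cauchy for each $m$. Hence $W_n$ converges in the strong-$*$ topology to a unitary $W\in M$. Thus $\Pi^{(n)}$ converges strongly to a row isometry $\Omega$ with
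$$a(\Omega)=W\alpha(a)(\Pi)W^*,\qquad a\in\A.$$

The automorphism $\alpha$ need not preserve $\A$, and we now correct it. Choose $f_n$, invertible in $\A$, with $\|f_n-u_n\|\leq\delta_n$. Put $F_n=f_1\cdots f_n$ and $g_n=F_nU_n^*$. Then
$$g_n=g_{n-1}\cdot U_{n-1}(f_nu_n^*)U_{n-1}^*,$$
and the second factor is within $\delta_n$ of $I$. So $g_n$ converges in norm to some $g\in\E$ with $\|g-I\|\leq e^\delta-1\leq2\delta$. In particular $g$ is invertible, $\|g^{\pm1}\|\leq\kappa$, and $g_n^{-1}\to g^{-1}$. It follows that, pointwise on $\E$,
$$\Ad F_n\to\theta_1:=\Ad g\circ\alpha\qquad\text{and}\qquad\Ad F_n^{-1}\to\theta_1^{-1}.$$
The maps $\Ad F_n^{\pm1}$ preserve $\A$ and fix its characters. Hence $\theta_1$ restricts to a quasi-inner automorphism of $\A$, with $\|\theta_1^{\pm1}\|\leq\kappa^2$. The operator $Y_1=Wg(\Pi)^{-1}\in M$ satisfies $\|Y_1^{\pm1}\|\leq\kappa$ and
\begin{equation}\label{limit}
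a(\Omega)=Y_1\,\theta_1(a)(\Pi)\,Y_1^{-1},\qquad a\in\A.
\end{equation}

\emph{Step 3: two chains with the same limit.} We build one chain for $\Pi$ and another for $\Xi$. Choose a good neighbourhood $\cU_0$ of $\Pi^{(0)}=\Pi$. By Lemma \ref{orbit} we may replace $\Xi$ by a conjugate under a unitary of $M$, and assume that $\Xi^{(0)}=\Xi\in\cU_0$.

Suppose that both chains have length $n$, and that $\cU_n$ is a good neighbourhood of $\Pi^{(n)}$ containing $\Xi^{(n)}$. Choose a good neighbourhood $\cU_n'\subseteq\cU_n$ of $\Xi^{(n)}$, and extend the first chain so that $\Pi^{(n+1)}\in\cU_n'$. Then choose a good neighbourhood $\cU_{n+1}\subseteq\cU_n'$ of $\Pi^{(n+1)}$, of diameter at most $2^{-n}$, and extend the second chain so that $\Xi^{(n+1)}\in\cU_{n+1}$.

Since $\operatorname{dist}(\Pi^{(n)},\Xi^{(n)})\to0$, the two sequences of positions have the same limit $\Omega$. Let $\theta_2$ and $Y_2$ be given by Step 2 for the second chain. By \eqref{limit},
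$$Y_1\,\theta_1(a)(\Pi)\,Y_1^{-1}=Y_2\,\theta_2(a)(\Xi)\,Y_2^{-1},\qquad a\in\A.$$
The theorem follows with $\theta=\theta_1\circ\theta_2^{-1}$ and $X=Y_1^{-1}Y_2$.
\end{proof}

\begin{remark}\label{relate}
For a separable simple $C^*$-algebra, the asymptotically inner $*$-automorphisms act transitively on the pure states \cite[Theorem 1.1]{KOS}. For nuclear algebras there are extensions to representations generating isomorphic von Neumann algebras; see \cite{FKK} and \cite[Theorem 2.8]{GN}. Applied to the Cuntz algebra, these results put all irreducible Cuntz row isometries in one orbit, whatever their type, and the automorphisms involved generally do not preserve $\A$.

Averaging to obtain almost central elements, and alternating between the two representations, are ideas taken from that work. What is added here is the requirement that each unitary be close to an invertible element of $\A$, with summable errors. The NC F\&M Riesz theorem makes this possible on the von Neumann part, and the accumulated error is the similarity $g$. The next section shows that no such construction can move any other part.
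\end{remark}

\section{Rigidity of the complementary part}

The following proposition is a version for $\A$ of Shamovich's theorem \cite[Theorem 5.2]{Sha} that quasi-inner automorphisms of $\Linf$ are inner. We give a direct proof, since we also need the norm estimates.

\begin{prop}\label{spatial}
Let $\theta$ be a quasi-inner automorphism of $\A$. There is an invertible element $F$ of $\Linf$, with constant term $1$, such that $\theta=\Ad F$, $\|F\|\leq\|\theta^{-1}\|$ and $\|F^{-1}\|\leq\|\theta\|$.
\end{prop}
\begin{proof}
Put $C=\|\theta\|$. Since $\theta$ fixes all characters, $\theta(L_i)-L_i$ has no terms of degree less than two. Hence, for a homogeneous polynomial $p$, the series $\theta(p)$ is $p$ plus terms of higher degree. For a unit vector $c\in\C^d$, let $L_c$ be the isometry $\sum c_iL_i$, and define
$$Y_c(x)=(I-L_cL_c^*)\,x\,\theta(L_c)\in\Linf,\qquad x\in\Linf.$$

Given unit vectors $c_1,c_2,\ldots$, set
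$$s_m=L_{c_1}\cdots L_{c_m},\qquad q_m=s_m^*\theta(s_m),\qquad y_m=Y_{c_{m+1}}(q_m),$$
with $s_0=I$. Each $q_m$ belongs to $\Linf$, has norm at most $C$, and has constant term $1$. For $m<n$ write $s_n=s_{m+1}t_m$, where $t_m=L_{c_{m+2}}\cdots L_{c_n}$. Then
$$(s_ms_m^*-s_{m+1}s_{m+1}^*)\,\theta(s_n)=s_m\,y_m\,\theta(t_m).$$
The projections on the left are pairwise orthogonal, so $\sum_{m<n}\|y_m\theta(t_m)\|_2^2\leq C^2$. Comparing the terms of degree $k+\deg t_m$ in $y_m\theta(t_m)$ gives
$$\|y_m^{[k]}\|_2\leq\|y_m\theta(t_m)\|_2+C\sum_{j<k}\|y_m^{[j]}\|_2.$$
By induction $\|y_m^{[k]}\|_2\leq(1+C)^k\|y_m\theta(t_m)\|_2$. Letting $n\to\infty$, we obtain
\begin{equation}\label{square}
\sum_{m\geq0}\|y_m^{[k]}\|_2^2\leq C^2(1+C)^{2k},\qquad k\geq0.
\end{equation}

Now choose the $c_m$ independently and uniformly from the unit sphere, and let $K_m$ be the expectation of $q_m$. Since $q_{m+1}=L_{c_{m+1}}^*q_m\theta(L_{c_{m+1}})$, we have $K_{m+1}=\Psi(K_m)$, where $\Psi(x)=\frac1d\sum_iL_i^*x\theta(L_i)$. Put $\bar K_n=\frac1n\sum_{m<n}K_m$. As $q_m$ is independent of $c_{m+1}$, \eqref{square} and Jensen's inequality give
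$$\int\big\|Y_c(\bar K_n)^{[k]}\big\|_2^2\,dc\leq C^2(1+C)^{2k}/n.$$
Let $K\in\Linf$ be a weak limit of a subsequence of $(\bar K_n)$. Then $\|K\|\leq C$, $K$ has constant term $1$, and $\Psi(K)=K$. The polynomial $Y_c(x)^{[k]}$ depends continuously on $c$ and on finitely many coefficients of $x$. Hence $Y_c(K)=0$ for every $c$.

It follows that $L_b^*K\theta(L_c)=0$ whenever $b\perp c$. Testing on two standard basis vectors, and on their sum and difference, shows that the matrix $[L_i^*K\theta(L_j)]_{i,j}$ is diagonal with equal diagonal entries. These entries equal $\Psi(K)=K$. As $K\theta(L_j)$ has no constant term,
$$K\theta(L_j)=\sum_iL_iL_i^*K\theta(L_j)=L_jK.$$
Thus $K\theta(a)=aK$ for all $a\in\A$. The same argument for $\theta^{-1}$ gives $F\in\Linf$, with constant term $1$ and $\|F\|\leq\|\theta^{-1}\|$, such that $Fa=\theta(a)F$. Then $KF$ and $FK$ commute with $\A$. A power series commuting with two different variables is constant, so $KF=FK=I$.
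\end{proof}

\begin{remark}\label{isometric}
If $\theta$ is also isometric, then $\|F\|_2\leq1$ and hence $F=I$. With \eqref{factor}, this recovers the known fact that isometric automorphisms of $\A$ are M\"obius.
\end{remark}

The function $F$ need not have a value at a given boundary point of the row ball. We show that it has invertible radial cluster values at every point without a von Neumann part.

\begin{thm}[Rigidity]\label{rigid}
Let $T$ be a row contraction with no von Neumann part, and let $\theta$ be quasi-inner. There is an invertible operator $X$, with $\|X\|\leq\|\theta^{-1}\|$ and $\|X^{-1}\|\leq\|\theta\|$, such that $\theta(a)(T)=Xa(T)X^{-1}$ for all $a\in\A$.
\end{thm}
\begin{proof}
Let $\Pi$ be the minimal dilation of $T$, and let $F$ be as in Proposition \ref{spatial}. Along some sequence $r\to1$, the operators $F_r(\Pi)$ and $(F^{-1})_r(\Pi)$ converge weakly to operators $X,Y\in\fS(\Pi)$, with $\|X\|\leq\|\theta^{-1}\|$ and $\|Y\|\leq\|\theta\|$. We have
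$$rF_rL_i=\theta(L_i)_rF_r,\qquad rL_i(F^{-1})_r=(F^{-1})_r\theta(L_i)_r.$$
Since $\theta(L_i)\in\A$, the means $\theta(L_i)_r$ converge in norm. Therefore
$$Xa(\Pi)=\theta(a)(\Pi)X,\qquad a(\Pi)Y=Y\theta(a)(\Pi),\qquad a\in\A.$$
In particular, $XY$ and $YX$ commute with $\A(\Pi)$.

Let $D$ be either $I-XY$ or $I-YX$. If $Z$ is an intertwiner for $\Pi$, then $F_r(\Pi)Z=ZF_r$, and so $XZ=ZF$. Likewise $YZ=ZF^{-1}$, and hence $DZ=0$. Since $D\in\fS(\Pi)$, it respects the Wold decomposition of $\Pi$. It vanishes on the multiple of $L$, and on the Cuntz part it commutes with each $\Pi_i^*$ by Lemma \ref{twine}. Thus $\ker D$ is a reducing subspace containing the ranges of all intertwiners. As $\Pi$ has no von Neumann part, $D=0$. So $Y=X^{-1}$. Compression to the space of $T$ is multiplicative on $\fS(\Pi)$, and the compression of $X$ has the required properties.
\end{proof}

\section{Classification}

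Two von Neumann algebras are \emph{spatially isomorphic} if a unitary conjugates one onto the other. If $T$ has no von Neumann part, we take $\fS(T_\vN)$ to be the zero algebra on the zero space.

\begin{thm}[Classification of orbits]\label{main}
Let $T$ and $T'$ be row contractions.
\begin{enumerate}
\item[(i)] There is a quasi-inner automorphism $\theta$ with $\theta[T]\sim T'$ if and only if $T_\rig\sim T'_\rig$ and the von Neumann algebras $\fS(T_\vN)$ and $\fS(T'_\vN)$ are spatially isomorphic.
\item[(ii)] There is an automorphism $\theta$ with $\theta[T]\sim T'$ if and only if $\varphi[T_\rig]\sim T'_\rig$ for some M\"obius automorphism $\varphi$, and $\fS(T_\vN)$ and $\fS(T'_\vN)$ are spatially isomorphic.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{factor} and \eqref{mobparts}, it suffices to prove (i). Put $M=\fS(T_\vN)$ and $N=\fS(T'_\vN)$.

Suppose that the two conditions hold. After a unitary conjugation we may assume that $M=N$. Theorem \ref{homog} gives a quasi-inner $\theta$ with $\theta[T_\vN]\sim T'_\vN$. By Theorem \ref{rigid}, $\theta[T_\rig]\sim T_\rig\sim T'_\rig$. Hence $\theta[T]\sim T'$.

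Conversely, suppose that $X$ is invertible and $Xa(T')=\theta(a)(T)X$ for $a\in\A$. Write $X$ as a $2\times2$ matrix with respect to the rigid and von Neumann parts. One off-diagonal entry intertwines $T'_\vN$ with $\theta[T_\rig]$, and the other intertwines $\theta^{-1}[T'_\rig]$ with $T_\vN$. Both vanish, by Theorem \ref{rigid} and Corollary \ref{density}. So $X=X_0\oplus X_1$ with $X_0,X_1$ invertible, and $T'_\rig\sim\theta[T_\rig]\sim T_\rig$. Since $\theta(\A)=\A$, we also have $X_1NX_1^{-1}=M$.

It remains to replace $X_1$ by a unitary, which we do by an argument of Gardner \cite{Gar}. As $M$ and $N$ are self-adjoint, $P=X_1^*X_1$ satisfies $PNP^{-1}=N$. The derivation $\partial=[\log P,\,\cdot\,]$ of the algebra of all bounded operators has real spectrum. So $\Ad P=e^\partial$ has spectrum in $(0,\infty)$, and its principal square root is $e^{\partial/2}=\Ad P^{1/2}$. By Runge's theorem this square root is a norm limit of polynomials in $\Ad P$, and so it maps $N$ into $N$. The same holds for $P^{-1}$. Hence the unitary $X_1P^{-1/2}$ conjugates $N$ onto $M$.
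\end{proof}

The next result is analogous to the similarity theorems of Larson \cite{Lar} and Davidson \cite{Dav-nest} for nest algebras, in which similarities close to unitaries also erase a measure class.

\begin{thm}[Similarity theorem]\label{simthm}
For row isometries $\Pi$ and $\Xi$ on non-zero spaces, the following are equivalent.
\begin{enumerate}
\item[(i)] $X\A(\Xi)X^{-1}=\A(\Pi)$ for some invertible operator $X$.
\item[(ii)] For every $\eps>0$ there is such an $X$ with $\|X\|,\|X^{-1}\|\leq1+\eps$.
\item[(iii)] $\varphi[\Pi_\rig]\simeq\Xi_\rig$ for some M\"obius automorphism $\varphi$, and $\fS(\Pi_\vN)$ and $\fS(\Xi_\vN)$ are spatially isomorphic.
\end{enumerate}
In particular, all irreducible row isometries of von Neumann type generate similar norm-closed algebras.
\end{thm}
\begin{proof}
Assume (i). Both representations of $\A$ are isometric, so the formula $Xa(\Xi)X^{-1}=\theta(a)(\Pi)$ defines an automorphism $\theta$. Then (iii) follows from Theorem \ref{main} and Lemma \ref{twine}.

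Assume (iii). Since $\A(\varphi[\Pi])=\A(\Pi)$, we may suppose that $\Pi_\rig=\Xi_\rig$ and $\fS(\Pi_\vN)=\fS(\Xi_\vN)$. Apply Theorem \ref{homog} to the von Neumann parts, and then apply Theorem \ref{rigid} to $\Pi_\rig$ and the resulting automorphism. The direct sum of the two similarities satisfies (ii). Clearly (ii) implies (i).
\end{proof}

\subsection{NC measures}

For pure NC measures, the similarity can be absorbed into the automorphism.

\begin{cor}\label{pure}
Let $\mu$ and $\nu$ be pure NC probability measures of von Neumann type. There is a quasi-inner automorphism $\theta$ such that $\nu(a)=\mu(\theta(a))$ for all $a\in\A$.
\end{cor}
\begin{proof}
Identify the two GNS spaces with one infinite-dimensional space $\cH$, and write $\Pi=\Pi_\mu$ and $\xi=\xi_\mu$. Then $\fS(\Pi)=\fS(\Pi_\nu)$ is the algebra $\mathscr L(\cH)$ of all bounded operators. Let $\theta_0$ and $X$ be given by Theorem \ref{homog}, and put $x=X\xi_\nu$ and $y=(X^{-1})^*\xi_\nu$. Then
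$$\nu(a)=\ip{y}{\theta_0(a)(\Pi)x},\qquad\ip{y}{x}=1.$$
Let $p$ be the projection onto the span of $\xi,x,y$. Choose an invertible operator $B$ on $\Ran p$ that maps $\xi$ to $x$ and maps $\Ran p\ominus\C\xi$ onto $\Ran p\ominus\C y$. Then $B^*y=\xi$. Choose $k=pkp$ so that $e^k$ restricts to $B$.

The bounded idempotent $R(b)=b-p^\perp bp^\perp$ on $\mathscr L(\cH)$ is continuous from the strong-$*$ topology to the norm topology, because $p$ has finite rank. By Corollary \ref{density}, the closure of $\{R(a(\Pi))\mid a\in\A,\ \|a\|\leq1\}$ contains the unit ball of $\Ran R$. The iteration in the proof of the open mapping theorem shows that $R(\A(\Pi))=\Ran R$. Choose $a_0\in\A$ with $R(a_0(\Pi))=k$, and put $f=e^{a_0}$. Then $f(\Pi)$ commutes with $p$ and restricts to $B$, so $f(\Pi)\xi=x$ and $f(\Pi)^*y=\xi$. Therefore $\nu(a)=\mu(f^{-1}\theta_0(a)f)$, and we take $\theta=\Ad f^{-1}\circ\theta_0$.
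\end{proof}

A singular measure on the circle is mutually singular with almost all of its rotations. The same is true here.

\begin{lemma}\label{rotations}
Let $\Pi$ be of von Neumann type. For almost every $\zeta$ in the unit circle, the only operator $X$ with $X\Pi_i=\zeta\Pi_iX$ for all $i$ is $X=0$.
\end{lemma}
\begin{proof}
By Corollary \ref{density} with $T=L$, there are $a_n$ in the unit ball of $\A$ with $a_n(\Pi)\to I$ strongly and $\sum\|a_n\|_2^2<\infty$. For every vector $x$, integration against normalized Lebesgue measure gives
$$\int\|a_n(\zeta\Pi)x\|^2\,d\zeta=\sum_k\|a_n^{[k]}(\Pi)x\|^2=\|a_n\|_2^2\|x\|^2.$$
Using a countable dense set of vectors, we see that $a_n(\zeta\Pi)\to0$ strongly for almost every $\zeta$. For such $\zeta$, $X=\lim Xa_n(\Pi)=\lim a_n(\zeta\Pi)X=0$.
\end{proof}

We call a row contraction $T$ \emph{quasi-invariant} if $\theta[T]\sim T$ for every quasi-inner automorphism $\theta$. A positive NC measure is quasi-invariant if its GNS row isometry is.

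\begin{cor}\label{qinv}
A row contraction, or a positive NC measure, is quasi-invariant if and only if it has no von Neumann part.
\end{cor}
\begin{proof}
One direction is Theorem \ref{rigid}. Suppose that $T_\vN$ acts on a non-zero space. By Lemma \ref{rotations} there is a unimodular $\zeta$ with $\zeta T_\vN\not\sim T_\vN$. Put $T'=T_\rig\oplus\zeta T_\vN$. By Theorem \ref{main}, $\theta[T]\sim T'$ for some quasi-inner $\theta$. A similarity between $T$ and $T'$ would be block diagonal by Corollary \ref{density}, so none exists.
\end{proof}

\begin{remark}
Forelli \cite{For} extended the F\&M Riesz theorem to flows, in the form that analytic measures are quasi-invariant. By Corollary \ref{qinv}, the NC F\&M Riesz theorem \cite[Theorem 5.5]{JMT} has the same form: it says exactly that every analytic NC measure is a linear combination of quasi-invariant positive NC measures. In this reading, the analytic measures with a dilation part found in \cite{CMT,JMT} are no longer exceptions.
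\end{remark}

\section{An example}

We conclude by showing that the similarity in Theorem \ref{simthm} cannot always be chosen unitary. Let $\la^{(1)},\la^{(2)},\ldots$ be distinct points forming a dense subset of the unit sphere of $\C^d$. Let $D=\bigoplus_n\la^{(n)}I_n$, acting on $\cH=\bigoplus_n\C^n$, and let $\Gamma$ be its minimal dilation, acting on $\cK$. This is a direct sum of GNS row isometries of point masses, like the one in \cite[Section 6]{JMT}. The entries of $D$ commute, so no non-zero summand of $D$ is a row isometry. Hence $\Gamma$ has no von Neumann part.

For a row isometry $\Xi$ and a point $\la$ of the sphere, let
$$E_\Xi(\la)=\{x\mid a(\Xi)^*x=\overline{a(\la)}\,x\text{ for all }a\in\A\}.$$

\begin{claim}\label{mult}
The space $E_\Gamma(\la)$ has dimension $n$ if $\la=\la^{(n)}$, and is zero for every other $\la$ in the sphere.
\end{claim}
\begin{proof}
Let $x\in E_\Gamma(\la)$, let $x'$ be its projection onto $\cK\ominus\cH$, and let $\Gamma'$ be the restriction of $\Gamma$ to this invariant subspace. Then $(\Gamma_i')^*x'=\overline{\la_i}x'$, so that $\sum_{|\om|=k}\|(\Gamma')^{\om*}x'\|^2=\|x'\|^2$ for all $k$. Since $\Gamma'$ is a multiple of $L$, these sums tend to zero. Hence $x\in\cH$. On $\cH$ we have $\Gamma_i^*=D_i^*$, and the claim follows.
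\end{proof}

\begin{claim}\label{stab}
If $\varphi$ is M\"obius and $\varphi[\Gamma]\simeq\Gamma$, then $\varphi$ is the identity.
\end{claim}
\begin{proof}
We have $E_{\varphi[\Gamma]}(\varphi[\la])=E_\Gamma(\la)$. By Claim \ref{mult}, $\varphi$ fixes each $\la^{(n)}$. It therefore fixes every point of the sphere, and hence every point of the ball.
\end{proof}

\begin{prop}
Let $\Pi$ be Read's row isometry, or any row isometry of von Neumann type on a non-zero space. For almost every $\zeta$ in the unit circle, the algebras $\A(\Gamma\oplus\Pi)$ and $\A(\Gamma\oplus\zeta\Pi)$ are similar but not unitarily equivalent.
\end{prop}
\begin{proof}
They are similar by Theorem \ref{simthm}. A unitary equivalence would induce an isometric automorphism $\varphi$ with $\varphi[\Gamma\oplus\Pi]\simeq\Gamma\oplus\zeta\Pi$, and $\varphi$ would be M\"obius by Remark \ref{isometric}. By \eqref{mobparts}, $\varphi[\Gamma]\simeq\Gamma$ and $\varphi[\Pi]\simeq\zeta\Pi$. Claim \ref{stab} then gives $\Pi\simeq\zeta\Pi$, which fails for almost every $\zeta$ by Lemma \ref{rotations}.
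\end{proof}

\end{document}
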